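# Killing tensors of all ranks on compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Killing tensors of all ranks on every compact normal homogeneous space. They form a free module over the invariant symmetric tensors, with a basis given by the holomorphic symmetric tensors of a flag manifold. The analogous statement holds for almost every invariant metric on any compact homogeneous space. This gives a dimension formula in every rank, in particular on all symmetric spaces of compact or noncompact type. We also extend the theorem of Dearricott and Nikolayevsky on generation in ranks 1 and 2 to every homogeneous metric on $S^n$, $\mathbb CP^n$ and $\mathbb HP^n$, and we find the indecomposable Killing tensors on $\mathbb HP^n$ in every rank.

## 1. Introduction

A Killing tensor of rank $d$ on $(M,g)$ is a first integral of the geodesic flow that is a homogeneous polynomial of degree $d$ on the fibres of $T^*M$. Killing tensors form a graded algebra $\mathsf K(g)=\bigoplus_d\mathsf K_d$, and each $\mathsf K_d$ is finite-dimensional. We use complex coefficients, which affects neither dimensions nor degrees of generators. Polynomials in Killing vector fields are called *decomposable*.

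### Previous results

- All Killing tensors are decomposable on round spheres [Ta, Th] and on Fubini–Study $\mathbb CP^n$ (Sumitomo–Tandai; Eastwood [E]). The dimensions are known in both cases.
- Matveev and Nikolayevsky found indecomposable quadratic Killing tensors on $\mathbb HP^n$ ($n\ge3$) and $\mathbb OP^2$, and classified the quadratic ones [MN1, MN2].
- Dearricott and Nikolayevsky [DN] proved that the Killing algebra of $\mathbb HP^n$ is generated in ranks 1 and 2.
- The strongest result I know is due to Jentsch [J]. For compact symmetric spaces he identifies $\mathsf K$ with the normalization of the decomposable subalgebra, so that it is finitely generated. He determines generators type by type, and gives the Hilbert series for compact groups [J, Theorem 4.2].

All these results concern symmetric spaces. Our main theorem removes this assumption. It also gives a dimension formula covering all symmetric spaces, which to my knowledge was not available.

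### New results

Let $U$ be a compact connected Lie group with complexification $G$. Let $H\subset U$ be any closed subgroup, and put $M=U/H$. Fix an invariant inner product $Q$ on $\mathfrak u$, let $\mathfrak m=\mathfrak h^\perp$, and write $u\cdot x=\mathrm{Ad}_ux$. Then $T^*M=U\times_H\mathfrak m$, with moment map $\mu[u,x]=u\cdot x$.

The invariant symmetric tensors form the algebra $\mathcal I=\mathbb C[\mathfrak m_{\mathbb C}]^H$. An invariant metric is determined by its Hamiltonian $h\in\mathcal I_2$, which we take to be the squared norm. The *normal* metric has $h(x)=Q(x,x)$.

Let $\lambda(x)$ be the conjugate of $x$ in a closed Weyl chamber $\mathfrak t_+$, and let $\mathfrak a_{\mathbb R}$ be the span of $\lambda(\mathfrak m)$. We shall see that for generic $x\in\mathfrak m$ the point $\lambda(x)$ lies in one fixed open face of $\mathfrak t_+$. The adjoint orbit of such an $x$ is a flag manifold $F=G/P$. Put
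$$B=\bigoplus_{d\ge0}H^0(F,S^dT_F)=\mathbb C[T^*F].$$

**Theorem 1.** There is a graded $U$-module $\mathcal B\cong B$ of symmetric tensors on $M$ that are Killing for every invariant metric. For every invariant metric $g$, the multiplication map
$$\mathsf K(g)^U\otimes\mathcal B\longrightarrow\mathsf K(g)$$
is injective. It is bijective in each of the following cases:

1. $g$ is normal;
2. more generally, $h=q\circ\lambda$ for a nondegenerate quadratic form $q$ on $\mathfrak a_{\mathbb R}$;
3. $h$ lies outside a certain countable union of proper algebraic subsets of the space of invariant real quadratic Hamiltonians.

Whenever it is bijective, the quotient of $\mathsf K(g)$ by the ideal generated by the invariant Killing tensors of positive rank is isomorphic to $B$ as a graded algebra. In cases 1 and 2 we have $\mathsf K(g)^U=\mathcal I$.

Let $\Delta_F$ be the set of positive roots that do not vanish on $\mathfrak a_{\mathbb R}$. Let $W(\nu)=\prod_{\beta>0}\langle\nu+\rho,\beta\rangle/\langle\rho,\beta\rangle$ be Weyl's dimension polynomial. Put
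$$b_d=\sum W(\beta_1+\dots+\beta_d),$$
where the sum runs over all multisets of $d$ elements of $\Delta_F$.

**Corollary 2.** Let $U/H$ be a compact normal homogeneous space.

(a) The algebra $\mathsf K$ is finitely generated, and
$$\sum_d\dim\mathsf K_d\,t^d=\Big(\sum_d b_dt^d\Big)\int_H\frac{dk}{\det(1-t\,\mathrm{Ad}_k|_{\mathfrak m})}.$$

(b) For a simply connected symmetric space of compact or noncompact type, whose restricted Weyl group has degrees $d_1,\dots,d_\ell$, the Hilbert series of $\mathsf K$ is
$$\frac{\sum_d b_dt^d}{(1-t^{d_1})\cdots(1-t^{d_\ell})}.$$
In the noncompact case, $b_d$ is computed for the compact dual.

(c) The algebra $\mathsf K$ is generated by $\mathfrak u$ and $\mathcal I$ if and only if $\mathbb C[\mathfrak g]\to\mathbb C[T^*F]$ is onto. This holds for every $H$ if all simple factors of $U$ have type A. It holds for every $U$ if $\mathfrak m$ contains a regular element.

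**Theorem 3.** For every homogeneous Riemannian metric on $S^n$, $\mathbb CP^n$ or $\mathbb HP^n$, the Killing algebra is generated in ranks 1 and 2.

The new cases are all the nonsymmetric metrics. The Cayley plane has no nonsymmetric homogeneous metric, and its symmetric metric is treated in [J, §7].

**Theorem 4.** On $\mathbb HP^n$, $n\ge3$, let $\mathsf D_d\subset\mathsf K_d$ be the space of decomposable tensors. Then
$$\mathsf K_d/\mathsf D_d\cong\bigoplus_\kappa V_\kappa,$$
where $\kappa$ runs over the partitions of $2d$ into exactly four parts, all odd. Here $V_\kappa$ is the irreducible $\mathrm{Sp}(n+1)$-module of highest weight $\kappa$.

**Sources of the method.** Theorem 1 is modelled on Kostant's separation of variables [Ko]. The family of §3 and the idea of degenerating to it come from Knop [Kn1]. The algebraic core of Theorem 1 is closely related to Knop's tensor product description of Poisson commutants [Kn2, §9]. We give a direct proof that does not use these theorems. Collective Hamiltonians are used as in [GS].

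## 2. A codimension estimate

Let $\mathfrak m'\subset\mathfrak m$ be the dense open set on which the centralizer $\mathfrak u_x$ has minimal dimension. By minimality and the continuity of $\lambda$, the open face containing $\lambda(x)$ is locally constant on $\mathfrak m'$. Fix a component of $\mathfrak m'$; in §3 we show that there is only one. Let $\sigma$ be its face and $L_{\mathbb R}\subset U$ the centralizer of $\sigma$.

The set $U\cdot\sigma\cong U/L_{\mathbb R}\times\sigma$ is an analytic submanifold of $\mathfrak u$. So locally $x=u(x)\cdot\lambda(x)$, with $u$ and $\lambda$ analytic. Differentiating shows that $d\lambda_x(\dot x)$ is the orthogonal projection of $u(x)^{-1}\cdot\dot x$ to $\mathfrak l_{\mathbb R}$. Hence the orthogonal complement of $\operatorname{im}d\lambda_x$ in $\mathfrak l_{\mathbb R}$ is $\mathfrak l_{\mathbb R}\cap u(x)^{-1}\cdot\mathfrak h$.

This complement is the Lie algebra of a closed subgroup. It contains $[\mathfrak l_{\mathbb R},\mathfrak l_{\mathbb R}]$, because $\sigma$ is central in $\mathfrak l_{\mathbb R}$. A torus has only countably many closed subgroups, so the complement is constant on a ball $O$ on which $d\lambda$ has constant rank. Call it $\mathfrak l_{0,\mathbb R}$. Then
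$$u(x)\cdot\mathfrak l_{0,\mathbb R}=\mathfrak h\cap\mathfrak u_x\qquad(x\in O).\tag{1}$$

For now, define $\mathfrak a_{\mathbb R}$ as the common image of $d\lambda_x$ for $x\in O$. Since $\lambda(x)=d\lambda_x(x)$, the map $\lambda$ is a submersion $O\to\mathfrak a_{\mathbb R}$. By analyticity it maps the whole component into $\mathfrak a_{\mathbb R}$.

Choose $x_0\in O$ and conjugate the chamber so that $\lambda(x_0)=x_0$. We drop the subscript $\mathbb R$ for complexifications. Thus $\mathfrak l=\mathfrak l_0\oplus\mathfrak a$ and $L=Z_G(\mathfrak a)$.

Let $\mathfrak g_c$ be the $ic$-eigenspace of $\operatorname{ad}x_0$, and put
$$\mathfrak n=\bigoplus_{c>0}\mathfrak g_c,\qquad\mathfrak n^-=\bigoplus_{c<0}\mathfrak g_c,\qquad\mathfrak p=\mathfrak l+\mathfrak n,\qquad\mathfrak r=\mathfrak a+\mathfrak n .$$

**Lemma 5.** Let $Z\subset\mathfrak g$ be a Zariski closed $G$-stable cone. If $Z\cap\mathfrak r$ has codimension at least 2 in $\mathfrak r$, then $Z\cap\mathfrak m_{\mathbb C}$ has codimension at least 2 in $\mathfrak m_{\mathbb C}$.

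*Proof.* Suppose $y=\sum_{c\le0}y_c$ lies in $\mathfrak h_{\mathbb C}$. So does its conjugate $\bar y$ with respect to $\mathfrak u$. Therefore
$$0=Q(x_0,[y,\bar y])=Q([x_0,y],\bar y)=i\sum_c c\,\|y_c\|^2,$$
and $y\in\mathfrak l$. By (1), $\mathfrak h_{\mathbb C}\cap(\mathfrak l+\mathfrak n^-)=\mathfrak l_0$. Taking orthogonal complements gives $\mathfrak m_{\mathbb C}+\mathfrak n^-=\mathfrak r\oplus\mathfrak n^-$. So $\mathfrak m_{\mathbb C}$ contains the graph of a linear map $A:\mathfrak r\to\mathfrak n^-$.

The automorphism $\gamma_t=\mathrm{Ad}\exp(-itx_0)$ acts on $\mathfrak g_c$ by $e^{ct}$. The space $\gamma_t\mathfrak m_{\mathbb C}$ contains the graph of $\gamma_tA\gamma_t^{-1}$, and this map tends to $0$ as $t\to+\infty$.

We may assume $Z\neq\emptyset$. By hypothesis, some 2-plane in $\mathfrak r$ meets $Z$ only in $0$. This is an open condition on 2-planes in $\mathfrak g$, so $\gamma_t\mathfrak m_{\mathbb C}$ contains such a plane for large $t$. Since $Z$ is $G$-stable, so does $\mathfrak m_{\mathbb C}$. ∎

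## 3. A deformation of $T^*F$

Let $F=G/P$ and $Y=G\times_P\mathfrak r$. There are maps
$$\pi:Y\to\mathfrak g,\quad[g,y]\mapsto g\cdot y,\qquad\qquad\alpha:Y\to\mathfrak r/\mathfrak n=\mathfrak a .$$
The map $\pi$ is proper. The fibres $Y_a=G\times_P(a+\mathfrak n)$ of $\alpha$ are irreducible of dimension $2\dim F$, and $Y_0=T^*F$. Let $\mathfrak a^{\rm reg}$ be the set where $\delta=\prod_{\beta\in\Delta_F}\beta$ does not vanish. Over it, $Y$ is isomorphic to $G/L\times\mathfrak a^{\rm reg}$, via $(gL,a)\mapsto[g,a]$.

Put $\mathcal A=\mathbb C[Y]$, graded by degree along $\mathfrak r$. It contains $S=\mathbb C[\mathfrak a]$. Let
$$Z_0=\{\xi\in\mathfrak g:\dim G\cdot\xi<2\dim F\}.$$

We use two standard facts. First, $\mathfrak n\not\subset Z_0$ (Richardson [R]). Second,
$$H^i(F,S^dT_F)=0\qquad(i>0).\tag{2}$$
This is Grauert–Riemenschneider vanishing [GR] for $T^*F$, which has trivial canonical bundle and is proper and generically finite over an affine variety.

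**Lemma 6.**

(a) Restriction $\mathcal A\to B$ is onto, with kernel $S_+\mathcal A$. For any graded complement $\mathcal B$ of the kernel, $\mathcal A=S\otimes\mathcal B$.

(b) For every $a\in\mathfrak a$, restriction $\mathcal B\to\mathbb C[Y_a]$ is injective.

(c) For every $a$, the set $Y_a\setminus\pi^{-1}(Z_0)$ is a single dense $G$-orbit. The fibres of $\pi$ over $\mathfrak g\setminus Z_0$ are finite. The set $Z_0\cap\mathfrak r$ has codimension at least 2 in $\mathfrak r$.

*Proof.* (a) The space $\mathcal A_d$ consists of the sections of $G\times_PS^d\mathfrak r^*$. This bundle is filtered by the order of vanishing along $\mathfrak n$, with quotients $S^k\mathfrak a^*\otimes S^{d-k}T_F$. By (2), the induced filtration of $\mathcal A_d$ has quotients $S^k\mathfrak a^*\otimes B_{d-k}$.

(b) Let $b\in\mathcal B$ have nonzero top component $b'$ of degree $d$. On the affine bundle $Y_a\to F$, the degree $d$ part of $b$ is $b'|_{T^*F}\ne0$.

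(c) A point of $Y_a\setminus\pi^{-1}(Z_0)$ has an orbit of dimension $\dim Y_a$, so this set consists of at most one orbit. To see that it is nonempty, take $e\in\mathfrak n\setminus Z_0$. For small $t\neq0$ we have $e+ta\notin Z_0$, and so $a+e/t\notin Z_0$.

This orbit maps onto an adjoint orbit of the same dimension. A given $\xi$ lies in $\pi(Y_a)$ for only finitely many $a$, since $a$ must be conjugate to the semisimple part of $\xi$. This proves the finiteness.

Finally, $Z_0\cap(a+\mathfrak n)$ is always a proper closed subset of $a+\mathfrak n$, and it is empty for $a\in\mathfrak a^{\rm reg}$. ∎

By Lemmas 5 and 6(c), the set $\mathfrak m'=\mathfrak m\setminus Z_0$ is the complement of a real algebraic set of codimension at least 2. It is therefore connected. So $F$ and $\mathfrak a_{\mathbb R}$ agree with their definitions in §1, and we have a continuous $H$-equivariant map
$$j:\mathfrak m'\to Y,\qquad j(x)=[u(x),\lambda(x)],\qquad\pi(j(x))=x .$$

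Since $Y$ is smooth and $\pi$ is proper, $\mathcal A$ is finite over $\mathbb C[\mathfrak g]$ and equals its integral closure in the field $\mathbb C(G/L\times\mathfrak a)$. This has two consequences.

First, *the graded algebra $B=\mathcal A/S_+\mathcal A$ is unchanged if $P$ is replaced by another parabolic subgroup with Levi factor $L$.* Indeed, Lemma 6 applies to any such subgroup.

Second, the finite group $\Gamma=N_G(\mathfrak a)/L$ acts on $\mathcal A$, through $w(gL,a)=(gw^{-1}L,w\cdot a)$. This action commutes with $G$, preserves the grading, and is faithful on $S$. The generic fibres of $\pi$ are $\Gamma$-orbits, because a Weyl group element that takes a generic point of $\mathfrak a$ into $\mathfrak a$ preserves $\mathfrak a$. So, with $X=\operatorname{Spec}\mathcal A$, the quotient $X/\Gamma$ is the normalization of $\pi(Y)$.

Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $B$. Choose the complement $\mathcal B$ to be $G\times\Gamma$-stable. Then
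$$\mathcal A^{\Gamma_0}=S^{\Gamma_0}\otimes\mathcal B.\tag{3}$$

**Lemma 7.** If $w\in\Gamma\setminus\Gamma_0$, the fixed set $X^w$ has codimension at least 2 in $X$.

*Proof.* The set $X^w$ lies in the preimage $X'\subsetneq X$ of $\mathfrak a^w$. As a subscheme, $X'$ has coordinate ring $\mathbb C[\mathfrak a^w]\otimes\mathcal B$. By Lemma 6(b), this ring embeds in the functions on the irreducible variety $G\times_P(\mathfrak a^w+\mathfrak n)$. So $X'$ is irreducible. If $X^w$ contained a divisor, that divisor would be $X'$. Then $w$ would fix $\operatorname{Spec}B\subset X'$ pointwise, and so $w\in\Gamma_0$. ∎

Let $Z$ be the union of $Z_0$ and the images in $\mathfrak g$ of the sets $X^w$ with $w\notin\Gamma_0$. It is a closed $G$-stable cone. By Lemmas 6(c) and 7, the set $\pi^{-1}(Z)=G\times_P(Z\cap\mathfrak r)$ has codimension at least 2 in $Y$. Lemma 5 gives
$$\operatorname{codim}_{\mathfrak m_{\mathbb C}}(Z\cap\mathfrak m_{\mathbb C})\ge2.\tag{4}$$

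## 4. Proofs of Theorem 1 and Corollary 2

Let $\mathcal R$ be the algebra of $U$-finite functions on $T^*M$ that are polynomial on the fibres. It contains $\mathsf K(g)$ for every invariant metric $g$.

For an irreducible $U$-module $V$, we identify $\operatorname{Hom}_U(V^*,\mathcal R)$ with the space of $H$-equivariant polynomial maps $\phi:\mathfrak m\to V$, called *covariants*. The associated elements of $\mathcal R$ are the components of $[u,x]\mapsto u\phi(x)$.

### Step 1: the elements of $\mathcal B$ define Killing tensors

The closed set $\pi(Y)$ contains $O$, and hence $\mathfrak m_{\mathbb C}$. The map $G\times\mathfrak m_{\mathbb C}\to\pi(Y)$, $(g,x)\mapsto g\cdot x$, is dominant, since $\lambda(O)$ is open in $\mathfrak a_{\mathbb R}$. It therefore lifts to the normalization. Restricting the lift gives a morphism $\nu:\mathfrak m_{\mathbb C}\to X/\Gamma$. It agrees with the map induced by $j$ at generic points of $\mathfrak m'$, and so on all of $\mathfrak m'$.

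Over $\mathfrak g\setminus Z$, the map $X/\Gamma_0\to X/\Gamma$ is an unramified covering. By (4), $\mathfrak m_{\mathbb C}\setminus Z$ is simply connected and $\mathfrak m\setminus Z$ is connected. Hence $\nu$ has a holomorphic lift
$$\tilde\nu:\mathfrak m_{\mathbb C}\setminus Z\to X/\Gamma_0$$
that agrees on $\mathfrak m\setminus Z$ with the map induced by $j$.

Let $b\in\mathcal A^{\Gamma_0}$ have degree $d$. By (4), $b\circ\tilde\nu$ extends to an entire function on $\mathfrak m_{\mathbb C}$. On $\mathfrak m'$ this function equals $b\circ j$, which is positively homogeneous of degree $d$. So it is a homogeneous polynomial of degree $d$. Applying this to the $U$-translates of $b$, we obtain a graded $U$-equivariant algebra homomorphism
$$\iota:\mathcal A^{\Gamma_0}\to\mathcal R,\qquad\iota(b)[u,x]=b(u\,j(x))\quad(x\in\mathfrak m').$$
It is well defined because $j$ is $H$-equivariant, and on $\mathbb C[\mathfrak g]$ it equals $\mu^*$.

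The point $u\,j(x)$ depends only on $\mu[u,x]$. By Noether's theorem, the image of $\iota$ therefore Poisson commutes with $\mathcal I$. In particular, it consists of Killing tensors for every invariant metric.

### Step 2: independence and division

Fix $V$. A basis of $\operatorname{Hom}_G(V^*,\mathcal B)$ gives equivariant maps $\Phi_1,\dots,\Phi_k:Y\to V$. Through $\iota$ it gives covariants $\phi_1,\dots,\phi_k$. We have
$$S[\delta^{-1}]\otimes\mathcal B=\mathcal A[\delta^{-1}]=\mathbb C[G/L\times\mathfrak a^{\rm reg}],$$
and comparing ranks of isotypic components shows that $k=\dim V^L$.

*For every $x\in\mathfrak m_{\mathbb C}\setminus Z$, the vectors $\phi_i(x)$ are linearly independent.* Indeed, the map $Y\to X/\Gamma_0$ is proper and dominant. So $\tilde\nu(x)$ is the image of a point $y$ in some $Y_a$. Then $\pi(y)=x$ and $\phi_i(x)=\Phi_i(y)$. By Lemma 6(c), a linear combination of the $\Phi_i$ that vanishes at $y$ vanishes on $Y_a$. By Lemma 6(b), it is trivial.

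It follows that the multiplication map $\mathcal I\otimes\mathcal B\to\mathcal R$ is injective. We identify $\mathcal B$ with $\iota(\mathcal B)$ and write $\mathcal C=\mathcal I\otimes\mathcal B\subset\mathcal R$.

*If a covariant $\phi$ satisfies $\mathfrak u_x\,\phi(x)=0$ for all $x\in O$, then its components lie in $\mathcal C$.* To see this, note that for $x\in O\setminus Z$ the point $j(x)$ has stabilizer $G_x$, a conjugate of the connected group $L$. So the $\phi_i(x)$ form a basis of $V^{G_x}$. Hence the polynomial map $\phi\wedge\phi_1\wedge\dots\wedge\phi_k$ vanishes identically. By independence, $\phi=\sum c_i\phi_i$ with unique regular functions $c_i$ on $\mathfrak m_{\mathbb C}\setminus Z$. They are polynomials by (4), and they are $H$-invariant by uniqueness.

For any $h\in\mathcal I$, $c_i\in\mathcal I$ and $f_i\in\mathcal B$, Step 1 gives $\{h,\sum c_if_i\}=\sum\{h,c_i\}f_i$. So $\{h,\cdot\}$ preserves $\mathcal C$, and
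$$\mathsf K(g)\cap\mathcal C=\mathsf K(g)^U\otimes\mathcal B.\tag{5}$$
Thus the map in Theorem 1 is injective, and it is bijective exactly when $\mathsf K(g)\subset\mathcal C$.

In that case, note that $\iota(S^{\Gamma_0})\subset\mathsf K(g)^U$. By (3), $\iota$ induces an algebra homomorphism from $B$ to the quotient in Theorem 1. By (5), this homomorphism is bijective.

### Step 3: cases 1 and 2

Case 1 is case 2 with $q=Q|_{\mathfrak a_{\mathbb R}}$. So let $h=q\circ\lambda$.

Define a smooth invariant function near $U\cdot\sigma$ by $\tilde q(u\cdot y)=q(\mathrm{pr}_{\mathfrak a}y)$, for $y\in\mathfrak l_{\mathbb R}$ near $\sigma$. On $U\times_H\mathfrak m'$ we have $h=\tilde q\circ\mu$. So the Hamiltonian vector field of $h$ at $[e,x]$ is the fundamental vector field of $\nabla\tilde q(x)=u(x)\cdot\nabla q(\lambda(x))$. In particular, $h$ commutes with $\mathcal I$.

Let $\phi$ be a covariant with Killing components, and put $\psi(x)=u(x)^{-1}\phi(x)$ for $x\in O$. By (1) and equivariance, $\psi$ takes values in $V^{\mathfrak l_0}$. Decompose this space into weight spaces for $\mathfrak a$. The Killing equation becomes
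$$\chi\big(\nabla q(\lambda(x))\big)\,\psi_\chi(x)=0\quad\text{for each weight }\chi .$$
The map $\nabla q\circ\lambda:O\to\mathfrak a_{\mathbb R}$ is open. So for $\chi\ne0$ the scalar factor is nonzero on a dense set, and $\psi_\chi=0$. Thus $\mathfrak l$ annihilates $\psi(x)$, and Step 2 applies. We conclude that $\mathsf K(g)=\mathcal C$.

### Step 4: case 3

For each $d$ and $V$, the operator $\{h,\cdot\}$ maps the $V$-isotypic part of $(\mathcal R/\mathcal C)_d$ to that of $(\mathcal R/\mathcal C)_{d+1}$. These spaces are finite-dimensional, and the map depends linearly on $h$.

The map is injective for the normal Hamiltonian $h_Q$. Indeed, suppose $\{h_Q,f\}\in\mathcal C$. By Step 3, $\{h_Q,f\}$ is a first integral, so $f$ is an affine function of time along each geodesic. Energy levels are compact, so $f$ is constant along each geodesic. By Step 3 again, $f\in\mathcal C$.

So for each pair $(d,V)$, injectivity fails only on a proper algebraic set of Hamiltonians. Outside these countably many sets, $\mathsf K(g)\subset\mathcal C$. Theorem 1 is proved. ∎

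### Proof of Corollary 2

(a) The algebra $\mathcal I$ is finitely generated by Hilbert's theorem, and $B$ is finite over $\mathbb C[\mathfrak g]$. Generators of $\mathcal I$ and lifts of generators of $B$ generate $\mathsf K$.

By (2), $\dim B_d=\chi(F,S^dT_F)$. Pulling back to the full flag manifold preserves this Euler characteristic. There the bundle is filtered by line bundles, one for each multiset of $d$ roots in $\Delta_F$. By the Borel–Weil–Bott theorem, their Euler characteristics are $W(\beta_1+\dots+\beta_d)$. So $\dim B_d=b_d$. The integral is Molien's formula for the Hilbert series of $\mathcal I$.

(b) A symmetric metric of compact type is normal, and by Chevalley's theorem $\mathcal I$ is a polynomial algebra with generators of degrees $d_i$. Dual simply connected symmetric spaces have isomorphic complex graded Killing algebras [MN2, Theorem 2].

(c) The equivalence follows from $\mathsf K/\mathcal I_+\mathsf K\cong B$ by induction on the degree. The map $T^*F\to\mathfrak g$ is birational onto a normal variety for full flag manifolds [Ko] and for all flag manifolds of type A [KP]. This gives surjectivity in the two stated cases. ∎

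## 5. Proof of Theorem 3

For the symmetric metrics the theorem is known [Ta, Th, E, DN]. By the classification in [Z], every other homogeneous metric is obtained, up to isometry and scale, by changing the metric on the fibres of one of the Hopf fibrations
$$S^{2n+1}\to\mathbb CP^n,\qquad S^{4n+3}\to\mathbb HP^n,\qquad\mathbb CP^{2n+1}\to\mathbb HP^n,\qquad S^{15}\to S^8.$$

Let $r$ be the standard norm of a covector and $s$ the norm of its vertical part. For circle fibres we take $s$ with a sign. On $S^{4n+3}$, let $J=(J_1,J_2,J_3)$ be the moment map of the Hopf action of $\mathrm{Sp}(1)$, so that $s=|J|$. The Hamiltonians are
$$h=r^2+\textstyle\sum c_iJ_i^2\ \text{ on }S^{4n+3}\ (n\ge0),\qquad h=r^2+cs^2\ \text{ otherwise}.$$

Apart from the case of three distinct $c_i$, which is treated in §5.2, every nonsymmetric metric appears in the following table. In it $n\ge1$ and $c,c'\ne0$, and $\lambda$ is given up to normalization.

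| $M$ | $U$ | $h$ | $\lambda$ | generators of $\mathcal I$ |
|---|---|---|---|---|
| $S^{2n+1}$ | $\mathrm U(n+1)$ | $r^2+cs^2$ | $(s+r,0,\dots,0,s-r)$ | $r^2,\ s$ |
| $S^{4n+3}$ | $\mathrm{Sp}(n+1)$ | $r^2+cs^2$ | $(r+s,r-s,0,\dots)$ | $r^2,\ J_1,J_2,J_3$ |
| $S^{4n+3}$ | $\mathrm{Sp}(n+1)\times\mathrm U(1)$ | $r^2+cs^2+c'J_1^2$ | $(r+s,r-s,0,\dots;J_1)$ | $r^2,\ s^2,\ J_1$ |
| $\mathbb CP^{2n+1}$ | $\mathrm{Sp}(n+1)$ | $r^2+cs^2$ | $(r+s,r-s,0,\dots)$ | $r^2,\ s^2$ |
| $S^{15}$ | $\mathrm{Spin}(9)$ | $r^2+cs^2$ | $(r,s,s,s)$ | $r^2,\ s^2$ |

The last column holds because $H$ acts transitively on the product of the unit spheres of the nontrivial summands of $\mathfrak m$.

To compute $\lambda$, put $\tau=\sqrt{r^2-s^2}$. In the first four rows, the unitary or symplectic moment map at position $x$ and momentum $p$ is $px^*-xp^*$. It is conjugate to the block $\begin{pmatrix}2is&-\tau\\ \tau&0\end{pmatrix}$, whose eigenvalues are $i(s\pm r)$.

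In the last row, write $\mathbb R^{16}=\mathbb O^2$. Use the Clifford matrices $\gamma_9=\operatorname{diag}(1,-1)$ and $\gamma_a(x_1,x_2)=(ax_2,\bar ax_1)$ for $a\in\mathbb O$. Take $x=(1,0)$ and $p=(p_1,p_2)$, where $p_1$ is imaginary, $|p_1|=s$ and $|p_2|=\tau$. The moment map is the skew form $\langle\gamma_ax,\gamma_{a'}p\rangle$ on $\mathbb R^9$. Its matrix is conjugate to $\begin{pmatrix}sI&-p_2\\ p_2^T&0\end{pmatrix}$, where $I$ is an orthogonal complex structure on $\mathbb R^8$. On the span of $e_9,p_2,Ip_2$ its eigenvalues are $0,\pm ir$, and on the orthogonal complement they are $\pm is$.

In each row, then, $h$ is a nondegenerate quadratic form in $\lambda$. By Theorem 1, it remains to show that $B$ is generated in degrees at most 2.

Nondegeneracy is needed here. For $c=0$ in the first row, $\mathsf K_1=\mathfrak{so}_{2n+2}$ is larger than $\mathcal C_1=\mathfrak{gl}_{n+1}$.

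### 5.1. Generators of $B$

**The unitary case.** Here $B$ is generated in degree 1, by [KP].

**The symplectic cases.** The three rows have the same $F$, so we may work on $S^{4n+3}=\mathrm{Sp}(n+1)/\mathrm{Sp}(n)$. Let $\mathcal K_0$ be the algebra of $\mathrm{Sp}(1)$-invariant Killing tensors of the round metric. It is generated in ranks 1 and 2 [DN, Proposition 4].

Since $\mathcal B$ commutes with $r^2$ and the $J_i$, we have $\mathcal B\subset\mathcal K_0$. Since $h_Q$ is proportional to $r^2+s^2$, we have $\mathcal K_0\subset\mathcal C$. So $\mathcal K_0$ maps onto $\mathcal C/\mathcal I_+\mathcal C=B$.

**The case of $S^{15}$.** We may take $G=\mathrm{SO}_9(\mathbb C)$. Then $L=\mathrm{GL}_3\times\mathrm{GL}_1$, and $\mathfrak a$ is the centre of $\mathfrak l$. By §3, we may take $P$ to be the stabilizer of an isotropic flag $E_3\subset E_4$.

Let $P_3$ be the stabilizer of $E_3$. It has Levi factor $\mathrm{GL}_3\times\mathrm{SO}_3$ and nilradical $\mathfrak n_3$. Put $Y'=G\times_{P_3}(\mathfrak{so}_3+\mathfrak n_3)$.

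*The pullback $\mathbb C[Y']\to B$ is onto.* Let $\mathfrak t_1=\mathfrak a\cap\mathfrak{so}_3$, with coordinate $t$. The variety $G\times_P(\mathfrak t_1+\mathfrak n)$ maps properly and birationally onto the normal hypersurface $\{t^2=\varkappa\}\subset Y'\times\mathbb C$, where $\varkappa$ is the quadratic invariant of $\mathfrak{so}_3$. So every regular function on it has the form $f_0+tf_1$ with $f_i\in\mathbb C[Y']$. By Lemma 6(a), every element of $B$ is the restriction of such a function to $t=0$.

*A model for $\mathbb C[Y']$.* Let $\Sigma$ be one of the two families of isotropic 6-planes $E$ in $\mathbb C^{12}=\mathbb C^9\oplus\mathbb C^3$. It has dimension 15. The planes that meet $\mathbb C^3$ nontrivially form a subset of dimension at most $1+10$. Let $\Sigma^\circ$ be its complement.

For $E\in\Sigma^\circ$, the space $E_3=E\cap\mathbb C^9$ has dimension 3. The quotient $E/E_3$ is the graph of an anti-isometry $\mathbb C^3\to E_3^\perp/E_3$, whose orientation is fixed by the family. So $\Sigma^\circ=G/\ker(P_3\to\mathrm{SO}_3)$ and $T^*\Sigma^\circ/\mathrm{SO}_3=Y'$. Since $\Sigma\setminus\Sigma^\circ$ has codimension at least 2,
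$$\mathbb C[Y']=\mathbb C[T^*\Sigma]^{\mathrm{SO}_3}.$$

The map $T^*\Sigma\to\mathcal N=\bigcup_E\Lambda^2E\subset\mathfrak{so}_{12}$ is proper and birational. Kempf's theorem [Ke] says that the collapsing of a homogeneous bundle with completely reducible fibre has normal image. Hence $\mathcal N$ is normal and $\mathbb C[T^*\Sigma]=\mathbb C[\mathcal N]$. So $B$ is a graded quotient of $\mathbb C[\mathcal N]^{\mathrm{SO}_3}$.

*The generators.* Write $\eta\in\mathcal N$ as $\begin{pmatrix}\xi&C\\-C^T&\zeta\end{pmatrix}$. Let $C_1,\dots,C_9\in\mathbb C^3$ be the rows of $C$, and let $z\in\mathbb C^3$ be the vector dual to $\zeta$. By the first fundamental theorem for $\mathrm{SO}_3$, the invariants are generated by the entries of $\xi$ together with the scalar products and determinants of these ten vectors. Only the determinants have degree 3, and they are redundant:

- The equation $\eta^2=0$ gives $C\zeta=-\xi C$. So $\det(C_i,C_j,z)=\pm(C\zeta C^T)_{ij}=\mp(\xi\,CC^T)_{ij}$.
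- The Pfaffian of $\eta$ on the indices $\{i,j,k,10,11,12\}$ equals $\pm\det(C_i,C_j,C_k)$ plus three terms of the form $\pm\xi_{ij}\langle C_k,z\rangle$. The 6-vector $\eta\wedge\eta\wedge\eta\in\Lambda^6E$ is an eigenvector of the Hodge star, with eigenvalue depending only on $\Sigma$. So this Pfaffian is a constant multiple of the Pfaffian of $\xi$ on the other six indices.

Thus $B$ is generated in degrees at most 2.

### 5.2. Three distinct parameters

Let $M=S^{4n+3}$ and $U=\mathrm{Sp}(n+1)$. Let $v=\sum c_iJ_i^2$ with $c_1<c_2<c_3$. For $n\ge1$ we have $h=r^2+v$. For $n=0$ we have $r=s$; we then shift the $c_i$ so that $h=v$, and omit $r$ and $k$ below.

Write $\varphi^f_t$ for the Hamiltonian flow of $f$. On the set $\{s\ne0\}$, the flows $\varphi^r$ and $\varphi^s$ are $2\pi$-periodic. They commute with each other and with $\varphi^v$.

Under $\varphi^v$, each point stays in its $\mathrm{Sp}(1)$-orbit, and $J$ obeys Euler's equations. For $J$ in a dense open cone $\Omega\subset\mathbb R^3$, the solution is nonconstant and periodic. Its period $T(J)$ is analytic and homogeneous of degree $-1$. Each component of $\Omega$ is adjacent to the separatrix $v=c_2s^2$. On approaching the separatrix along $s=1$, we have $T\asymp\log(1/|v-c_2|)$ [LL, §37].

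After time $T(J)$, a point has moved by an element of the stabilizer of $J$ that depends only on $J$. So $\varphi^v_{T(J)}=\varphi^s_{\theta(J)}$ for some angle $\theta(J)$.

Let $f\in\mathsf K(g)$, and let $f_{k,l}$ be its Fourier components for the torus action $(\varphi^r,\varphi^s)$. They are first integrals. On the open set where $f_{k,l}\ne0$ and $J\in\Omega$, we therefore have
$$2kr\,T(J)+l\,\theta(J)\in2\pi\mathbb Z .$$
Suppose this set is nonempty. We can vary $r$ with $J$ fixed, so $k=0$.

Suppose also that $l\ne0$. Then $z\mapsto\varphi^v_{lT(J(z))}(z)$ is the identity on an open set. This map pulls the symplectic form $\omega$ back to $\omega\pm l\,dT\wedge dv$. So $dT\wedge dv=0$, and homogeneity gives $d(T^2v)=0$. By analyticity, $T^2v$ is a nonzero constant on a component of $\Omega$. But at the separatrix, $|T^2v|\to\infty$ if $c_2\neq0$, and $T^2v\to0$ if $c_2=0$. This is a contradiction.

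Hence $f=f_{0,0}$ commutes with $r$ and $s$, and so with $h_Q$. Thus $\mathsf K(g)\subset\mathcal C$, and (5) gives $\mathsf K(g)=\mathsf K(g)^U\otimes\mathcal B$.

Since $r^2$ is central in $\mathcal I$, the algebra $\mathsf K(g)^U$ is generated by $r^2$ and the polynomial integrals of Euler's equations. The map $(s^2,v):\mathbb C^3\to\mathbb C^2$ is onto. Its generic fibre is an irreducible curve (an affine part of an elliptic quartic) on which Euler's vector field is nonzero. So each polynomial integral is a rational function of $s^2$ and $v$, and by surjectivity it is a polynomial in them. Therefore $\mathsf K(g)^U$ is generated by $r^2$, $s^2$ and $v$.

Finally, $B$ is generated in degrees at most 2. For $n\ge1$ this was shown in §5.1, and for $n=0$ we have $F=\mathbb P^1$. Theorem 3 follows. ∎

## 6. Quaternionic projective space and the Cayley plane

### Proof of Theorem 4

Let $\mathcal P$ be the algebra of complex polynomials in $(x,p)\in\mathbb R^{4n+4}\oplus\mathbb R^{4n+4}$. As in [DN], the complexification of this space is $V\otimes\mathbb C^4$ with $V=\mathbb C^{2n+2}$. The complexification of $\mathrm{SL}_2\times\mathrm{Sp}(1)$ acts through $\mathrm{SO}_4$, and $\mathcal K_0=\mathcal P^{\mathrm{SO}_4}$. Rank $d$ corresponds to degree $2d$. Restriction to horizontal vectors maps $\mathcal K_0$ onto $\mathsf K(\mathbb HP^n)$ [DN, Proposition 3].

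By $\mathrm{SL}_2$-invariance, the kernel $\mathcal J$ of this map consists of the invariants that vanish on the real zero set of the three quadrics $J_i(x,p)$. Let $I_+\subset\mathcal P$ be the ideal generated by these quadrics. We claim that $\mathcal J=I_+^{\mathrm{SO}_4}$.

Where $x\in V\otimes\mathbb C^2$ has rank 2, the quadrics impose three independent linear conditions on $p$. The remaining $x$ form a set of codimension $2n+1>3$. So $I_+$ defines an irreducible, generically reduced complete intersection, and is therefore prime. This variety has smooth real points, so its real points are Zariski dense. The claim follows.

The $\mathrm{Sp}(V)$-invariant quadrics form the module $\Lambda^2\mathbb C^4=\Lambda^+\oplus\Lambda^-$, where $\Lambda^+$ is spanned by the $J_i$. A reflection $\epsilon\in\mathrm O_4$ interchanges the two summands. Split $\mathcal K_0=\mathcal K_0^+\oplus\mathcal K_0^-$ into eigenspaces of $\epsilon$. By the first fundamental theorem for $\mathrm O_4$, the algebra $\mathcal K_0^+$ is generated by $S^2V=\mathfrak{sp}(V)$. Its image is thus the decomposable algebra $\mathsf D$. Hence
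$$\mathsf K/\mathsf D=\mathcal K_0/(\mathcal K_0^++\mathcal J)\cong\mathcal K_0^-/(1-\epsilon)\mathcal J=\mathcal K_0^-/(\mathcal J+\epsilon\mathcal J)^- .$$
By complete reducibility, this is the part of $\mathcal P/(\Lambda^2\mathbb C^4)$ on which $\mathrm O_4$ acts by the determinant.

The decomposition of symplectic harmonics [Ho] states that, as an $\mathrm{Sp}(V)\times\mathrm{GL}_4$-module,
$$\mathcal P/(\Lambda^2\mathbb C^4)\cong\bigoplus_\kappa V_\kappa\otimes S_\kappa\mathbb C^4 .$$
Here $\kappa$ runs over the partitions with at most $\min(4,n+1)=4$ parts, and the summand has degree $|\kappa|$.

The Schur module $S_\kappa\mathbb C^4$ has a nonzero $\mathrm O_4$-fixed vector exactly when all $\kappa_i$ are even, and this vector is unique up to scale [Ho]. Tensoring with the determinant adds 1 to each of $\kappa_1,\dots,\kappa_4$. So the determinant character occurs exactly when these four numbers are odd, and then it occurs once. ∎

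### Explicit dimensions

For $\mathbb HP^n$ and $\mathbb OP^2$, Corollary 2(b) gives
$$\dim\mathsf K_d=b_d+b_{d-2}+b_{d-4}+\cdots .$$
In these cases $F$ is a hyperplane section of a Hermitian symmetric space $\Sigma=G'/P'$ of rank two, namely $\mathrm{Gr}(2,2n+2)$ or $E_6/P_1$ respectively.

Let $\vartheta$ be the highest root of $G'$, let $\varpi$ be the weight of $\mathcal O(1)$, and let $\varpi^*$ be the dual weight. Let $D(a,b,c)$ be the value of Weyl's dimension polynomial for $G'$ at $a\vartheta+b\varpi+c\varpi^*$.

By Schmid's theorem [S], $S^dT_\Sigma$ is the sum of the irreducible homogeneous bundles of weights $a\vartheta+b(\varpi+\varpi^*)$ with $a+2b=d$. We also have the exact sequences
$$0\to S^dT_F\to S^dT_\Sigma|_F\to S^{d-1}T_\Sigma(1)|_F\to0,\qquad 0\to\mathcal O(-1)\to\mathcal O\to\mathcal O_F\to0 .$$
Taking Euler characteristics gives
$$b_d=\sum_{a+2b=d}\big[D(a,b,b)-D(a,b-1,b)\big]-\sum_{a+2b=d-1}\big[D(a,b+1,b)-D(a,b,b)\big].$$

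For $\mathbb OP^2$ this gives $\dim\mathsf K_d=1,\ 52,\ 1404,\ 25857$ for $d=0,1,2,3$. For $\mathbb HP^3$ it gives $\dim\mathsf K_2=708=666+42$, in agreement with the 42 indecomposable quadratic tensors of [MN1].

## References

- [DN] O. Dearricott, Y. Nikolayevsky, *Killing tensors on projective spaces*, arXiv:2607.05819.
- [E] M. Eastwood, *Killing tensors on complex projective space*, arXiv:2309.00589.
- [GR] H. Grauert, O. Riemenschneider, *Verschwindungssätze für analytische Kohomologiegruppen auf komplexen Räumen*, Invent. Math. 11 (1970).
- [GS] V. Guillemin, S. Sternberg, *On collective complete integrability according to the method of Thimm*, Ergodic Theory Dynam. Systems 3 (1983).
- [Ho] R. Howe, *Perspectives on invariant theory*, Israel Math. Conf. Proc. 8 (1995).
- [J] T. Jentsch, *Killing tensors and moment-image normalization for classical and exceptional symmetric spaces*, arXiv:2612.11397.
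- [Ke] G. Kempf, *On the collapsing of homogeneous bundles*, Invent. Math. 37 (1976).
- [Kn1] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. 99 (1990).
- [Kn2] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. 116 (1994).
- [Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).
- [LL] L. D. Landau, E. M. Lifshitz, *Mechanics*, 3rd ed., Pergamon, 1976.
- [MN1] V. Matveev, Y. Nikolayevsky, *Quadratic Killing tensors on symmetric spaces which are not generated by Killing vector fields*, arXiv:2312.16518.
- [MN2] V. Matveev, Y. Nikolayevsky, *On Killing tensors on Riemannian symmetric spaces*, arXiv:2604.27950.
- [R] R. W. Richardson, *Conjugacy classes in parabolic subgroups of semisimple algebraic groups*, Bull. London Math. Soc. 6 (1974).
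- [S] W. Schmid, *Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen Räumen*, Invent. Math. 9 (1969).
- [Ta] M. Takeuchi, *Killing tensor fields on spaces of constant curvature*, Tsukuba J. Math. 7 (1983).
- [Th] G. Thompson, *Killing tensors in spaces of constant curvature*, J. Math. Phys. 27 (1986).
- [Z] W. Ziller, *Homogeneous Einstein metrics on spheres and projective spaces*, Math. Ann. 259 (1982).
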